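\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Complete Positivity of Deformation Quantizations\\ of Compact Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{\mathsf{id}}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
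\newcommand{\SP}[1]{\left\langle{#1}\right\rangle}

\begin{document}

\maketitle

\begin{abstract}
We study arbitrary $C^*$-algebraic quantizations of a compact Poisson manifold whose product is asymptotic to a star product. The classical states can be deformed into quantum states with complete asymptotic expansions, by means of completely positive maps, if and only if the quantum norms converge at the rate $\hbar$. On a connected symplectic manifold this is always the case. In general the smoothing kernel has to decay more slowly than a Gauß function. Moreover, every such quantization is equivalent to a completely positive one, and every quantization of Weyl type obeys the Fefferman-Phong inequality.
\end{abstract}

\noindent\textbf{Keywords:} Strict deformation quantization. Completely positive deformation. Continuous fields of states. Fefferman-Phong inequality.

\noindent\textbf{MSC (2020):} 53D55, 46L65, 46L30, 81S10.

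\tableofcontents

\section{Introduction}

Formal deformation quantization \cite{BFFLS} provides a star product on every Poisson manifold \cite{Kontsevich}. Spectra and probabilities become available once the star product is the asymptotic expansion of the product in a family of $C^*$-algebras $\A(\hbar)$, with respect to quantization maps $Q_\hbar: C^\infty(M) \longrightarrow \A(\hbar)$. This is the setting of Fedosov's asymptotic operator representations \cite{Fedosov} and of Hawkins' strict quantizations of infinite order \cite{Hawkins}. It includes Berezin-Toeplitz quantization \cite{BMS,KS} and Rieffel's deformations by smooth actions of $\R^d$ \cite{Rieffel}.

One would like every classical state to be the limit of quantum states, with quantum corrections to all orders. For formal positive functionals \cite{BoW}, Bursztyn and Waldmann proved this on all Poisson manifolds \cite{BW00,BW05}. However, a formal positive functional need not come from actual states. On the $C^*$-algebraic side, general results give continuous fields of states \cite{Blanchard} and completely positive liftings \cite{CE}, but no rate of convergence. Kaschek, Neumaier and Waldmann \cite{KNW} joined the two sides for Rieffel's deformation. They showed that convolution with a Gauß function is a completely positive map from the deformed to the undeformed algebra with expansion $\E^{\hbar\Delta/4}$. Berezin's symbol plays the same role on Kähler manifolds \cite{KS} and on symplectic vector spaces \cite{HMR}. These constructions depend on a group action or on a given family of coherent states.

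In this paper we settle the question for all quantizations of compact Poisson manifolds, using only the expansion of the product. Our main result, Theorem~\ref{thm:main}, states that the following properties are equivalent.
\begin{itemize}
\item Every classical state is approximated by quantum states with error $O(\hbar)$.
\item One has $\norm{Q_\hbar f} = \sup|f| + O(\hbar)$, uniformly on bounded sets of some $C^l$-norm.
\item There are unital completely positive maps $S_\hbar: \A(\hbar) \longrightarrow C(M)$ and differential operators $S_k$ with
\[
S_\hbar Q_\hbar f \simeq f + \hbar S_1 f + \hbar^2 S_2 f + \cdots .
\]
\end{itemize}
Thus the only obstruction occurs at first order. It vanishes on connected symplectic manifolds, and it does occur on Poisson manifolds. If the norms converge more slowly, we still obtain complete expansions at a coarser scale. For continuous fields of $C^*$-algebras, the deformed states can be chosen to form continuous fields.

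In the opposite direction there is no obstruction: every $Q_\hbar$ is equivalent to a unital completely positive quantization map. Moreover, if the first order of the star product is $\frac{\I}{2}\{\cdot,\cdot\}$, then $Q_\hbar f \ge -C\hbar^2$ for $f \ge 0$. This is the Fefferman-Phong inequality \cite{FP}, here for arbitrary compact Poisson manifolds. Throughout, the quantization is given; its existence is a different problem, see \cite{Hawkins}. Unlike \cite{KNW}, we treat only commutative classical algebras.

Section~\ref{sec:E} exhibits any quantization as a compression of the flat Weyl calculus and derives the results on observables. Section~\ref{sec:loc} constructs states concentrated near a point. Section~\ref{sec:S} mixes these states so as to prescribe all their moments, which proves the main theorem. Section~\ref{sec:sympl} determines, up to a boundary case, which formal series $S$ with $S_k$ of order at most $2k$ occur for a natural star product of Weyl type on a symplectic manifold. Continuity in $\hbar$ is treated in Section~\ref{sec:fields}.

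\section{The Operator $E$ and Positivity of Observables}
\label{sec:E}

Let $(M,\pi)$ be a compact Poisson manifold without boundary, of dimension $n \ge 1$. We write $\norm{\cdot}_l$ for a $C^l$-norm, $\norm{\cdot}_0$ being the sup-norm. Let $f \star g = \sum_k \hbar^k C_k(f,g)$ be a Hermitian star product. Thus $\star$ is associative with unit $1$, the $C_k$ are bidifferential, $C_0(f,g) = fg$, $C_1(f,g) - C_1(g,f) = \I\{f,g\}$, and $\overline{f \star g} = \bar g \star \bar f$. We say that $\star$ is of \emph{Weyl type} if $C_1 = \frac{\I}{2}\{\cdot,\cdot\}$. Let $I \subseteq (0,1]$ accumulate at $0$.

\begin{definition}[Quantization]
A quantization consists of non-zero unital $C^*$-algebras $\A(\hbar)$, $\hbar \in I$, and unital $^*$-preserving linear maps $Q = Q_\hbar: C^\infty(M) \longrightarrow \A(\hbar)$ with $\norm{Qf} \le C\norm{f}_{l_0}$, such that for every $N$ there are $C$ and $l$ with
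\begin{equation}
\label{eq:product}
\Big\| Q(f)Q(g) - \sum_{k<N} \hbar^k Q(C_k(f,g)) \Big\| \le C \hbar^N \norm{f}_l \norm{g}_l .
\end{equation}
All constants are independent of $\hbar$. The quantization is called \emph{strict} if $\norm{Q_\hbar f} \to \norm{f}_0$ for all $f$ as $\hbar \to 0$.
\end{definition}

Nothing is assumed about the growth of $l$ with $N$. For an expression linear in $f$, the symbol $O(\hbar^N)$ means a bound $C\hbar^N\norm{f}_l$ for small $\hbar$. All estimates are uniform in the points of $M$. We write $B \simeq Q(\sum \hbar^k b_k)$ if $B = \sum_{k<N}\hbar^k Q(b_k) + O(\hbar^N)$ for all $N$. A \emph{formal equivalence} is a series $\id + \sum_{k \ge 1}\hbar^k D_k$ of real differential operators with $D_k 1 = 0$. If a $^*$-preserving map has an expansion $Q(\sum \hbar^k D_k f)$, taking adjoints shows that the $D_k$ may be replaced by their real parts. We shall do so tacitly.

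Fix an embedding $\iota: M \subseteq \R^d$, and put
\[
X_j = Q(\iota_j), \qquad U(\zeta) = \E^{\I \zeta \cdot X/\hbar}, \qquad \iota_\zeta = \int_0^1 \iota \circ \Phi_\zeta^s \D s
\]
for $\zeta \in \R^d$, where $\Phi^s_\zeta$ is the flow of the vector field $\{\zeta\cdot\iota, \cdot\}$. The map $\iota_\zeta$ is the one underlying Karasev's symplectic realization \cite{Karasev}.

\begin{lemma}
\label{lem:exp}
For $|\zeta| \le 1$ we have
\begin{equation}
\label{eq:egorov}
U(\zeta)^* Q(f) U(\zeta) = Q(f \circ \Phi^1_\zeta) + O(\hbar)
\end{equation}
and, for $u \in \R^d$,
\begin{equation}
\label{eq:UU}
U(\zeta - \tfrac{\hbar}{2}u)^* \, U(\zeta + \tfrac{\hbar}{2}u) \simeq Q\Big(\E^{\I u \cdot \iota_\zeta} \sum_k \hbar^k q_k\Big).
\end{equation}
The $q_k$ are polynomials in $u$ with coefficients smooth in $\zeta$ and $x \in M$. We have $q_0 = 1$, and $q_k$ vanishes at $u=0$ for $k \ge 1$. The $N$-th remainder is bounded by $C_N\hbar^N(1+|u|)^{C_N}$. If $\star$ is of Weyl type, then $q_1$ is linear in $u$.
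\end{lemma}
\begin{proof}
The element $B_s = U(s\zeta)^*Q(f)U(s\zeta)$ solves $\dot B = -\frac{\I}{\hbar}[\zeta\cdot X, B]$. The formal equation $\dot f_s = -\frac{\I}{\hbar}[\zeta\cdot\iota, f_s]_\star$ with initial value $f$ is a triangular system of transport equations. Its solution is smooth in $(s,\zeta)$ and begins with $f \circ \Phi^s_\zeta$. By \eqref{eq:product}, $Q$ of a sufficiently long truncation solves the operator equation up to $O(\hbar^N)$. This equation preserves norms, whence $B_s \simeq Q(f_s)$, uniformly for $|\zeta| \le 2$ and $s \in [0,1]$. We obtain \eqref{eq:egorov}, and also
\[
Z(\zeta) = \int_0^1 U(s\zeta)^* X U(s\zeta) \D s \simeq Q(z(\zeta)), \qquad z(\zeta) = \iota_\zeta + \hbar z_1(\zeta) + \cdots .
\]
Let $V_t$ be the left side of \eqref{eq:UU} with $u$ replaced by $tu$. Duhamel's formula gives
\begin{equation}
\label{eq:V}
\dot V_t = \tfrac{\I}{2}\big( u\cdot Z(\zeta - \tfrac{t\hbar}{2}u) \, V_t + V_t \, u\cdot Z(\zeta + \tfrac{t\hbar}{2}u) \big).
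\end{equation}
Consider the formal equation $\dot v = \frac{\I}{2}(z^- \star v + v \star z^+)$ with initial value $1$, where $z^\pm$ is the Taylor series of $u\cdot z(\zeta \pm \frac{t\hbar}{2}u)$ in $\hbar$. Substitute $v = \E^{\I t u\cdot\iota_\zeta}\sum\hbar^k q_k(t)$. Then $\dot q_k$ is obtained from $q_0, \ldots, q_{k-1}$ by differential operators whose coefficients are polynomial in $(t,u)$ and vanish at $u=0$. This determines the $q_k$. In the Weyl case the two terms involving $C_1$ cancel in first order, as do the two first order Taylor terms, so that $q_1 = \I t u\cdot z_1$.

For $\hbar|u| \le 1$, $Q$ of the truncated $v$ solves \eqref{eq:V} up to $C\hbar^N(1+|u|)^C$. Since $Z$ is self-adjoint, \eqref{eq:V} preserves norms, and the remainder estimate follows at $t=1$. For $\hbar|u| > 1$ it holds because all terms are polynomially bounded in $u$.
\end{proof}

Choose a real $\kappa \in C_c^\infty(\R^d)$ with $\int\kappa^2 = 1$, supported in $|\zeta| \le \delta \le 1$. Then $\Xi(\zeta) = \kappa(\zeta)U(\zeta)$ is an element of the Hilbert module $L^2(\R^d)\otimes\A(\hbar)$ with $\SP{\Xi,\Xi} = 1$.

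\begin{definition}[The Operator $E$]
The unital completely positive map $E: \mathcal{B}(L^2(\R^d)) \longrightarrow \A(\hbar)$ is defined by $E(B) = \SP{\Xi, (B\otimes 1)\Xi}$.
\end{definition}

This is the coupling to a pointer used in the joint measurement of Arthurs and Kelly \cite{AK}. It will replace the formal embedding into the Weyl-Moyal algebra of \cite{BW05}.

For a Schwartz function $a(\zeta,z) = \int \hat a(\zeta,u)\E^{\I u\cdot z}\D u$ on $\R^{2d}$, let $\Op(a)$ be its Weyl quantization. Its kernel is $\hbar^{-d}\hat a(\frac{\xi+\eta}{2}, \frac{\eta-\xi}{\hbar})$. Hence $E(\Op(a))$ is the integral over $(\zeta,u)$ of the left side of \eqref{eq:UU} against $\hat a(\zeta,u)\kappa(\zeta - \frac{\hbar}{2}u)\kappa(\zeta + \frac{\hbar}{2}u)$. Expanding in $\hbar$ gives $E(\Op(a)) \simeq Q(\sum\hbar^k E_k a)$, with remainders bounded by Schwartz seminorms of $a$, where
\begin{equation}
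\label{eq:Ek}
(E_k a)(x) = \sum_\alpha \int_{|\zeta|\le\delta} e_{k\alpha}(\zeta,x)\,(\partial_z^\alpha a)(\zeta,\iota_\zeta(x)) \D\zeta .
\end{equation}
The sums are finite and the $e_{k\alpha}$ are smooth. For $k=0$ the only term is $e_{00} = \kappa^2$. For $k \ge 1$ only $\alpha \ne 0$ occurs, and for $k=1$ in the Weyl case only $|\alpha| = 1$ occurs.

Let $p$ be the nearest point projection of a tubular neighborhood onto $M$. Let $\chi$ be a cut-off function with values in $[0,1]$, compactly supported in this neighborhood and equal to $1$ near $M$. We take $\delta$ so small that, for $|\zeta| \le 3\delta$, we have $\chi = 1$ near $\iota_\zeta(M)$ and $p\circ\iota_\zeta$ is a diffeomorphism of $M$. Put
\[
(\tau f)(\zeta,z) = \chi_0(\zeta)\,\chi(z)\, f\big((p\circ\iota_\zeta)^{-1}(p(z))\big),
\]
where $0 \le \chi_0 \le 1$ is smooth, equals $1$ for $|\zeta| \le 2\delta$ and is supported in $|\zeta| < 3\delta$. Then $\tau$ is positive and $(\tau f)(\zeta,\iota_\zeta(x)) = f(x)$ for $|\zeta| \le 2\delta$. Finally, fix a point $x_0 \in M$.

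\begin{theorem}[Positivity of observables]
\label{thm:obs}
Let $Q$ be any quantization.
\begin{enumerate}
\item There are unital completely positive maps $T_\hbar: C(M) \longrightarrow \A(\hbar)$ and a formal equivalence $T$ with $T_\hbar f \simeq Q(Tf)$.
\item There are $C$ and $l$ with $\norm{Qf} \le \norm{f}_0 + C\hbar\norm{f}_l$ for all $f$, and $Qf \ge -C\hbar\norm{f}_l$ for $f \ge 0$.
\item If $\star$ is of Weyl type, there are $C$ and $l$ with $Qf \ge -C\hbar^2\norm{f}_l$ for $f \ge 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G_\hbar = (\pi\hbar)^{-d}\E^{-|\cdot|^2/\hbar}$ on $\R^{2d}$. The anti-Wick map $a \mapsto \Op(G_\hbar * a)$ is unital and completely positive. Hence $T^0_\hbar f = E(\Op(G_\hbar * \tau f))$ is completely positive with $T^0_\hbar 1 \le 1$. In the Schwartz topology, $G_\hbar * a$ has the expansion $\E^{\hbar\Delta/4}a$. Any derivative of $\tau f$ at $(\zeta,\iota_\zeta(x))$ involves only derivatives of $f$ at $x$. So \eqref{eq:Ek} gives $T^0_\hbar f \simeq Q(Tf)$ with a formal equivalence $T$. In particular $T^0_\hbar 1 \simeq 1$, and $T_\hbar f = T^0_\hbar f + f(x_0)(1 - T^0_\hbar 1)$ proves the first part. The second follows from $Qf = T_\hbar f + O(\hbar)$.

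In the Weyl case, $E(\Op(\tau f)) = Q(f + \hbar Df) + O(\hbar^2)$ with a real vector field $D$. Let $f_\hbar$ be the composition of $f$ with the flow of $D$ at time $-\hbar$. Then
\[
Qf = E(\Op(\tau f_\hbar)) + O(\hbar^2).
\]
The flat Fefferman-Phong inequality states that $\Op(a) \ge -C\hbar^2\norm{a}_l$ for $a \ge 0$, with $C$ and $l$ depending only on $d$, see \cite{FP} and \cite[Thm.~4.1]{Deng}. We apply it to $a = \tau f_\hbar$ and use that $E$ is unital and positive.
\end{proof}

We shall also need the Weyl functional calculus \cite{Anderson}. It is given by $F(X) = \int\hat F(u)\E^{\I u\cdot X}\D u$ for $F \in C_c^\infty(\R^d)$, and we extend it unitally to $\mathbb{C} + C_c^\infty(\R^d)$. Put
\[
\tilde f = \chi\cdot(f\circ p) + (1-\chi)f(x_0), \qquad Q'f = \tilde f(X).
\]
The map $Q'$ is unital and $^*$-preserving. By \eqref{eq:UU} at $\zeta = 0$ there is a formal equivalence $W$ with
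\begin{equation}
\label{eq:W}
Q'f \simeq Q(Wf), \qquad\text{hence}\qquad Qf \simeq Q'(W^{-1}f).
\end{equation}

\section{Localized States}
\label{sec:loc}

For $x \in \R^d$ put $\rho_x = |\iota - x|^2$ and $H_x = \sum_j (X_j - x_j)^2$. Then $H_x = Q(\rho_x) + O(\hbar)$. Let $\lambda(x) \ge 0$ be the minimum of the spectrum of $H_x$, and choose a state $\nu_x$ with $\nu_x(H_x) = \lambda(x)$. Its GNS vector $\psi_x$ satisfies $H_x\psi_x = \lambda(x)\psi_x$.

\begin{definition}[Localization length]
We put $r = r(\hbar) = (\hbar + \max_{x\in M}\lambda(x))^{1/2}$.
\end{definition}

\begin{lemma}
\label{lem:norm}
If $Q$ is strict, then $r \to 0$. If $\norm{Qf} \ge \norm{f}_0 - C\hbar\norm{f}_l$ for all $f$, then $r = O(\sqrt\hbar)$.
\end{lemma}
\begin{proof}
For a large constant $b$ and $x \in M$ we have $\norm{b - \rho_x}_0 = b$ and
\[
b - \lambda(x) = \norm{b - H_x} = \norm{Q(b - \rho_x)} + O(\hbar).
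\]
This gives the second claim. In the strict case it gives $\lambda \to 0$ pointwise on $M$. The convergence is uniform, since $\sqrt\lambda$ is $1$-Lipschitz by Minkowski's inequality.
\end{proof}

Given $x \in M$ and a scale $\eps \ge \sqrt\hbar$, put $Y_j = (X_j - x_j)/\eps$ and $H = \sum_j Y_j^2$. For a word $w = w_1\cdots w_k$ in $\{1,\ldots,d\}$ we write $Y_w = Y_{w_1}\cdots Y_{w_k}$, and similarly $(X-x)_w$ and $\partial_w$. For a vector $\varphi$ in a representation of $\A(\hbar)$ let
\[
m_k(\varphi)^2 = \sum_{|w|=k}\norm{Y_w\varphi}^2 .
\]

\begin{lemma}[Growth of moments]
\label{lem:moments}
There are constants $c_0$ and $C_k'$, independent of $x$, $\hbar$, $\eps$ and $\varphi$, with
\begin{equation}
\label{eq:rec}
m_{k+1}(\varphi)^2 \le m_k(\varphi)\Big( m_k(H\varphi) + c_0 k\, m_k(\varphi) + C_k'\sqrt\hbar\sum_{j<k}m_j(\varphi) \Big).
\end{equation}
In particular, there is a $c \ge 1$ with the following property. At the scale $\eps = r$, for each $k$ we have $m_k(\psi_x)^2 \le c^k k!$ for all $x \in M$ and all sufficiently small $\hbar$.
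\end{lemma}
\begin{proof}
We have
\[
m_{k+1}(\varphi)^2 = \sum_{|w|=k}\SP{Y_w\varphi, Y_w H\varphi} + \sum_{|w|=k}\SP{Y_w\varphi, [H,Y_w]\varphi}.
\]
By \eqref{eq:product}, an iterated commutator of $s+2$ of the $Y_j$ is $O(\hbar^{s+1}\eps^{-s-2}) = O(\hbar^{s/2})$. In particular, $B_{ij} = [Y_i,Y_j]$ has norm at most some constant $c_1$. Insert $[H,Y_j] = \sum_i (Y_iB_{ij} + B_{ij}Y_i)$ into $[H,Y_w]$ and move each $B_{ij}$ to the left. The result is
\[
[H,Y_w] = 2\sum_{s=1}^k\sum_{i=1}^d B_{iw_s}Y_{w(s,i)} + \sum_{|w'|<k} O(\sqrt\hbar)\,Y_{w'},
\]
where $w(s,i)$ is $w$ with its $s$-th letter replaced by $i$. The Cauchy-Schwarz inequality now gives \eqref{eq:rec} with $c_0 = 2dc_1$.

For $\eps = r$ we have $m_k(H\psi_x) \le m_k(\psi_x)$. By induction, $\limsup_{\hbar\to0}\sup_x m_k(\psi_x)^2 \le \prod_{j<k}(1 + c_0j)$. Thus $c = 2 + c_0$ will do.
\end{proof}

\begin{lemma}[Taylor's formula]
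\label{lem:taylor}
For a state $\omega$ with GNS vector $\varphi$ we have
\[
\Big|\omega(Q'f) - \sum_{|w|<N}\frac{\partial_w\tilde f(x)}{|w|!}\,\omega((X-x)_w)\Big| \le C_N\norm{f}_{N+d+1}\,\eps^N m_N(\varphi).
\]
\end{lemma}
\begin{proof}
Let $A = u\cdot(X-x)$. By the spectral theorem, the $N$-th Taylor remainder of $\omega(\E^{\I A})$ is at most $\norm{A^N\varphi} \le |u|^N\eps^N m_N(\varphi)$. Integrate against $\E^{\I u\cdot x}$ times the Fourier transform of $\tilde f - f(x_0)$.
\end{proof}

From now on $\eps = \eps(\hbar) \ge \sqrt\hbar$ tends to $0$. A family of states $\omega_x$ of $\A(\hbar)$, defined for $x \in M$ and small $\hbar$, is called \emph{localized} if $\omega_x((X-x)_w) = O(\eps^{|w|})$ for every word $w$. Equivalently, each $m_k$ is bounded on the GNS vectors. No continuity in $x$ is required.

Consider a formal series $S = \sum_{j,k}\eps^j\hbar^k S_{jk}$ of differential operators with $S_{00} = \id$, and let $S^{(N)}$ be the sum of its terms with $j + 2k < N$. We say that $S$ is \emph{realized} if there are unital completely positive maps $S_\hbar: \A(\hbar) \longrightarrow C(M)$ with
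\begin{equation}
\label{eq:realized}
S_\hbar Qf = S^{(N)}f + O(\eps^N) \qquad\text{for all } N,
\end{equation}
in the sup-norm. For a formal equivalence we take $\eps = \sqrt\hbar$.

\begin{proposition}
\label{prop:glue}
Suppose that for every $N$ there is a localized family $\omega^N$ with $\omega^N_x(Qf) = S^{(N)}f(x) + O(\eps^N)$. Then $S$ is realized.
\end{proposition}
\begin{proof}
By \eqref{eq:product}, each $(X-x)_w$ is asymptotic to $Q$ of a formal series. Hence $(\omega_x^{N+1} - \omega_x^N)((X-x)_w) = O(\eps^N)$. Choose $\hbar_N \searrow 0$ such that, for $\hbar \le \hbar_N$ and $|w| \le N$, we have $\eps \le 1$ and this difference has modulus at most $2^{-N}\eps^{N-1}$. Put $\omega_x = \omega^N_x$ for $\hbar_{N+1} < \hbar \le \hbar_N$. Summing the differences gives
\[
|(\omega_x - \omega_x^{N+1})((X-x)_w)| \le \eps^N \qquad\text{for } |w| \le N,\ \hbar \le \hbar_{N+1}.
\]
Taking $N = |w|$ shows that $\omega$ is localized. Lemma~\ref{lem:taylor} then gives $(\omega_x - \omega_x^{N+1})(Q'f) = O(\eps^N)$, and by \eqref{eq:W} the same holds for $Q$. Thus $\omega_x(Qf) = S^{(N)}f(x) + O(\eps^N)$ for every $N$.

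Now take a finite partition of unity $\chi_i$ on $M$ with $\chi_i$ supported within distance $\E^{-1/\hbar}$ of a point $x_i$. Put $S_\hbar(a) = \sum_i\omega_{x_i}(a)\chi_i$, using arbitrary states for $\hbar > \hbar_1$. This map is unital and completely positive, and it satisfies \eqref{eq:realized}.
\end{proof}

\section{The Operator $S$ on a Poisson Manifold}
\label{sec:S}

The moments of the states $\nu_x$ are bounded, but they may vary irregularly with $x$ and $\hbar$. We shall mix these states so that the moments become those of the probability density
\[
\gamma(y) = \mathrm{const}\cdot\E^{-\sqrt{|y|}}
\]
on an $n$-dimensional Euclidean space. Write $\norm{P}_\gamma = \int|P|\gamma$. The point of this choice is a Markov inequality whose constant does not depend on the degree. In one variable this phenomenon goes back to Nevai and Totik \cite{NT}.

\begin{lemma}
\label{lem:markov}
There is a $\beta \ge 1$ with $\norm{\partial_jP}_\gamma \le \beta\norm{P}_\gamma$ for all polynomials $P$ and all $j$.
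\end{lemma}
\begin{proof}
Let $\eta$ be the inverse Fourier transform of a cut-off function of Gevrey class $3/2$ which is constant near $0$, normalized by $\int\eta = 1$. All higher moments of $\eta$ vanish, so $P = P * \eta$. Moreover, $|\partial_j\eta(v)| \le C\E^{-|v|^{2/3}/C}$. Since $\gamma(y) \le \gamma(y-v)\E^{\sqrt{|v|}}$, we get $\norm{\partial_jP}_\gamma \le \norm{P}_\gamma\int|\partial_j\eta(v)|\E^{\sqrt{|v|}}\D v$.
\end{proof}

Let $\pr_x$ be the orthogonal projection of $\R^d$ onto $T_xM$. The map $v_x = \pr_x(\iota - x): M \longrightarrow T_xM$ is a chart near $x$. Let $f_{x,k}$ be the homogeneous part of degree $k$ of the Taylor series of $f$ in this chart. Then
\[
(J_kf)(x) = \int_{T_xM} f_{x,k}(y)\gamma(y)\D y
\]
defines a real differential operator. We have $J_0 = \id$, $J_k1 = 0$ for $k \ge 1$, and $J_k = 0$ for odd $k$. For a polynomial $P$ on $T_xM$ we write $P^\eps = P(v_x/\eps) \in C^\infty(M)$.

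\begin{theorem}[Smoothing is completely positive]
\label{thm:smooth}
Suppose that $r \to 0$, as is the case for every strict quantization. There is a constant $K$ such that the series
\[
S = \Big(\sum_k\eps^{2k}J_{2k}\Big)\circ W^{-1}
\]
is realized for every scale $\eps \ge Kr$ which tends to $0$.
\end{theorem}
\begin{proof}
Put $K = 9n\beta\sqrt c$ with $c$ from Lemma~\ref{lem:moments}. Fix $N$, and let $\mathcal{P}$ be the space of real polynomials of degree less than $N$ on $T_xM$. Choose $R$ such that $\int_{|y|>R}|P|\gamma \le \frac18\norm{P}_\gamma$ on $\mathcal{P}$. For $|y| \le R$ and small $\hbar$, let $z(y)$ be the point near $x$ with $v_x(z(y)) = \eps y$. We consider the real linear functionals
\[
\ell_y(P) = \nu_{z(y)}(Q'P^\eps)
\]
on $\mathcal{P}$.

We estimate $\ell_y$ by Lemma~\ref{lem:taylor}, at the point $z(y)$ and the scale $r$. Since $\norm{P^\eps}_l \le C_l\eps^{1-N}\norm{P}_\gamma$ for every $l$, the remainder is $O(\eps)\norm{P}_\gamma$. The term of order zero is $P(y)$. The differential of $p$ at $x$ is $\pr_x$. Therefore $v \mapsto \widetilde{P^\eps}(x+\eps v)$ converges to $P\circ\pr_x$ with all derivatives on bounded sets, uniformly in $x$ and in $\norm{P}_\gamma \le 1$. Also $z(y) = x + \eps y + O(\eps^2)$. Using Lemma~\ref{lem:moments} and $r/\eps \le 1/K$, we obtain
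\begin{equation}
\label{eq:key}
|\ell_y(P) - P(y)| \le \sum_{k\ge1}\Big(\frac{\sqrt c}{K}\Big)^k|\nabla^kP(y)| + o(1)\norm{P}_\gamma ,
\end{equation}
uniformly in $x$ and $|y| \le R$. Here $|\nabla^kP|$ is the Euclidean norm of the tensor of $k$-th derivatives.

By Lemma~\ref{lem:markov}, $\int|\nabla^kP|\gamma \le (n\beta)^k\norm{P}_\gamma$. Thus the sum in \eqref{eq:key} has integral against $\gamma$ at most $\sum_{k\ge1}9^{-k}\norm{P}_\gamma = \frac18\norm{P}_\gamma$, whatever $N$ is. Suppose that $\ell_y(P) \ge 0$ for all $|y| \le R$. For small $\hbar$, the negative part of $P$ then satisfies
\[
\int P_-\gamma \le \big(\tfrac18 + \tfrac18 + o(1)\big)\norm{P}_\gamma \le \tfrac13\norm{P}_\gamma, \qquad\text{whence}\qquad \int P\gamma \ge \tfrac13\norm{P}_\gamma .
\]
By finite-dimensional duality, integration against $\gamma$ lies in the interior of the closed convex cone generated by the $\ell_y$. Hence it is a finite combination $\sum_it_i\ell_{y_i}$ with $t_i \ge 0$. Taking $P=1$ gives $\sum_it_i = 1$. So $\omega^N_x = \sum_it_i\nu_{z(y_i)}$ is a state with
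\begin{equation}
\label{eq:exact}
\omega^N_x(Q'P^\eps) = \int P\gamma \qquad\text{for } P \in \mathcal{P}.
\end{equation}
The family $\omega^N$ is localized, by Lemma~\ref{lem:moments} and $|z(y_i) - x| = O(\eps)$.

Given a real $f$, take $P = \sum_{k<N}\eps^kf_{x,k}$. Then $f - P^\eps$ does not depend on $\eps$. It vanishes to order $N$ at $x$, and so does its extension to $\R^d$. Lemma~\ref{lem:taylor} and \eqref{eq:exact} give
\[
\omega^N_x(Q'f) = \sum_{k<N}\eps^kJ_kf(x) + O(\eps^N).
\]
Now \eqref{eq:W} and Proposition~\ref{prop:glue} finish the proof.
\end{proof}

Since $S_\hbar$ is a contraction, this shows together with Theorem~\ref{thm:obs} that $r \to 0$ is in fact equivalent to strictness. We can now prove the main result.

\begin{theorem}[Deformation of states]
\label{thm:main}
For a quantization of a compact Poisson manifold the following are equivalent.
\begin{enumerate}
\item[(i)] For every state $\mu$ of $C(M)$ there are states $\omega_\hbar$ of $\A(\hbar)$ such that $\hbar^{-1}(\omega_\hbar(Q_\hbar f) - \mu(f))$ is bounded for each $f \in C^\infty(M)$.
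\item[(ii)] There are $C$ and $l$ with $\big|\norm{Q_\hbar f} - \norm{f}_0\big| \le C\hbar\norm{f}_l$ for all $f$.
\item[(iii)] $r = O(\sqrt\hbar)$.
\item[(iv)] There are unital completely positive maps $S_\hbar: \A(\hbar) \longrightarrow C(M)$ and a formal equivalence $S$ such that $S_\hbar Q_\hbar f$ has the asymptotic expansion $Sf$, in the sense of \eqref{eq:realized}.
\end{enumerate}
In this case, $\mu\circ S_\hbar$ is a state with the complete expansion $\mu\circ S$ for every classical state $\mu$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:norm} shows that (ii) implies (iii). Theorem~\ref{thm:smooth}, with $\eps$ a large multiple of $\sqrt\hbar$, shows that (iii) implies (iv). Clearly (iv) implies (i). It also implies (ii), by $\norm{Qf} \ge \norm{S_\hbar Qf}_0$ and Theorem~\ref{thm:obs}.

Assume that (i) holds and (iii) fails. Then $\lambda(x)/\hbar \to \infty$ along a sequence of pairs $(x,\hbar)$ converging to some $(x_\infty,0)$. By (i) for the Dirac measure at $x_\infty$ we have $\lambda(x_\infty) = O(\hbar)$, so we may assume $x \ne x_\infty$ along the sequence. We select from it pairs $(x_j,\hbar_j)$, with values $\lambda_j > 0$ of $\lambda$, recursively as follows.

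First choose a smooth $\chi_j: M \longrightarrow [0,1]$ which equals $1$ near $x_\infty$ and vanishes at $x_1,\ldots,x_{j-1}$. Put $b = 1 + (\operatorname{diam}M)^2$, and choose $0 < t_j \le 2^{-j}$ with $t_j \le 2^{-j}t_i\lambda_i/(2b)$ for all $i<j$. For $f = \chi_j^2(\rho_x - \lambda(x))$ we have
\[
Qf = Q(\chi_j)(H_x - \lambda(x))Q(\chi_j) + O(\hbar).
\]
So there is a $c_j > 0$, independent of $x \in M$ and $\hbar$, with $Qf \ge -c_j\hbar$ and $\norm{f}_j \le c_j$. Now select $(x_j,\hbar_j)$ such that $\chi_j(x_j) = 1$ and $t_j\lambda_j \ge jc_j\hbar_j$. Call the corresponding function $f_j$.

Let $\mu$ be the normalization of $\sum_it_i\delta_{x_i}$. Since $\sum_it_i \le 1$ and $b\sum_{i>j}t_i \le \frac12t_j\lambda_j$, we have
\[
\mu(f_j) \le -\tfrac12t_j\lambda_j \le -\tfrac12jc_j\hbar_j .
\]
On the other hand, (i) and the Banach-Steinhaus theorem give $C$ and $l$ with $|\omega_\hbar(Qf) - \mu(f)| \le C\hbar\norm{f}_l$ for all $f$. Hence $\mu(f_j) \ge -(1+C)c_j\hbar_j$ for $j \ge l$. For large $j$ this is a contradiction.
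\end{proof}

\begin{example}[The obstruction occurs]
Let $a > 0$ be a non-constant real-analytic function on $S^1$. Give $S^2\times S^1$ the bracket $a(t)^{-1}\{\cdot,\cdot\}_{S^2}$. Let $F_\hbar$ be the finite set of those $t$ for which $k = a(t)/\hbar$ is an integer; it is non-empty for small $\hbar$. Let $Q_\hbar f$ be the direct sum, over $t \in F_\hbar$, of the Berezin-Toeplitz operators of $f(\cdot,t)$ at level $k$. By \cite{BMS,KS} this is a quantization. Its star product is that of $S^2$ with parameter $\hbar/a(t)$.

For the product embedding, $\lambda$ equals $\operatorname{dist}(t,F_\hbar)^2 + O(\hbar)$. Let $s \ge 2$ be the largest order to which $a - a(t_0)$ vanishes at a point $t_0$. The largest gap of $F_\hbar$, and hence $r$, is comparable to $\hbar^{1/s}$. So the quantization is always strict, but the conditions of Theorem~\ref{thm:main} hold precisely when $a$ is a Morse function. Otherwise some classical state cannot be deformed even to first order, although it has a formal positive deformation by \cite{BW05}.
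\end{example}

\begin{remark}[The Gauß function does not suffice]
Take $M = \R/\mathbb{Z}$ with the undeformed product, $\hbar = k^{-2}$, and let $Q_\hbar$ be the restriction to $\frac1k\mathbb{Z}/\mathbb{Z}$. Then $r = O(\sqrt\hbar)$, but $\E^{t\hbar\partial^2}$ is not realized for any $t > 0$. Indeed, rescaling $\delta_0\circ S_\hbar$ by $k$ would give probability measures on $\mathbb{Z}$ whose moments converge to those of a Gaussian. Since a Gaussian is determined by its moments, they would converge weakly to it, which is impossible.
\end{remark}

Theorem~\ref{thm:main} also realizes a large class of prescribed formal states. It contains the normalized real formal traces and KMS functionals whose classical limit has a positive continuous density.

\begin{corollary}
Assume the conditions of Theorem~\ref{thm:main}. Let $\omega = \sum\hbar^k\omega_k$ be a series of real distributions with $\omega(1) = 1$, such that $\omega_0 \ge b\cdot\mathrm{vol}$ for some $b > 0$. Then $\omega$ is the asymptotic expansion of $\omega_\hbar\circ Q_\hbar$ for suitable states $\omega_\hbar$.
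\end{corollary}
\begin{proof}
Write $\omega\circ S^{-1} = \omega_0 + \sum_{k\ge1}\hbar^k\mu_k$, so that $\mu_k(1) = 0$. Let $\theta \in C_c^\infty(\R)$ be real and equal to $1$ near $0$. For $\delta_k > 0$, the smooth density $\mu_{k,\hbar} = \theta(\hbar^{\delta_k}\Delta)\mu_k$ has mass zero, and $\mu_{k,\hbar}(f) = \mu_k(f) + O(\hbar^N)$ for all $N$. By Sobolev's inequality its sup-norm is $O(\hbar^{-1/2})$ if $\delta_k$ is small. Put
\[
\mu_\hbar = \omega_0 + \sum_{k\ge1}\theta(\hbar/b_k)\,\hbar^k\mu_{k,\hbar},
\]
with $b_k > 0$ so small that the $k$-th term has sup-norm at most $2^{-k}b\,\hbar^{k-1}$. Then $\mu_\hbar$ is a probability measure with expansion $\omega\circ S^{-1}$. Take $\omega_\hbar = \mu_\hbar\circ S_\hbar$.
\end{proof}

\section{The Operator $S$ in the Symplectic Case}
\label{sec:sympl}

In this section $M$ is connected and symplectic. We do not assume strictness.

\begin{theorem}
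\label{thm:auto}
Every quantization of $M$ satisfies the conditions of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
We first find one state with small variance. Choose a state $\omega$ for which $y = \omega(X) \in \R^d$ has maximal length, and put $h = |y|^2 - y\cdot X$. For any state $\omega'$ the inequality $|\omega'(X)| \le |y|$ gives
\begin{equation}
\label{eq:max}
|\omega'(X) - y|^2 \le 2\omega'(h).
\end{equation}
Hence $h \ge 0$, and $h\psi = 0$ for the GNS vector $\psi$ of $\omega$. For $\varphi = (X_j - y_j)\psi$ it follows that $2\SP{\varphi,h\varphi} = \omega([X_j,[h,X_j]]) = O(\hbar^2)$. Apply \eqref{eq:max} to the state defined by $\psi + t\varphi$, and compare the terms of order $t^2$ as $t \to 0$. This gives $4\norm{\varphi}^4 \le 2\SP{\varphi,h\varphi}$. Thus $\omega(H_y) = O(\hbar)$, and so $\omega(Q\rho_y) = O(\hbar)$.

Let $x' \in M$ be a point nearest to $y$, so that $\rho_{x'} \le 4\rho_y$. For each $z \in M$ the map $\zeta \mapsto \Phi^1_\zeta(z)$ is a submersion at $0$. By compactness and connectedness, any $x \in M$ is therefore $\Phi(x')$, where $\Phi$ is a composition of a bounded number of maps $\Phi^1_\zeta$ with $|\zeta| \le 1$. Then $\rho_x\circ\Phi \le C\rho_y$, and Theorem~\ref{thm:obs} gives $\omega(Q(\rho_x\circ\Phi)) \le C'\hbar$, uniformly in $x$. By \eqref{eq:egorov}, $Q(\rho_x\circ\Phi)$ is unitarily equivalent to $H_x$ up to $O(\hbar)$. Hence $\lambda(x) = O(\hbar)$.
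\end{proof}

Next we ask which formal equivalences are realized. For the rest of this section $\eps = \sqrt\hbar$, and $\star$ is of Weyl type and \emph{natural} \cite{GR}, meaning that $C_k$ has order at most $k$ in each argument. Fedosov's star products are of this kind.

Let $\mathcal{W}_x$ be the algebra of polynomials on $T_xM$ with the Weyl-Moyal product $\#$ of $\pi_x$ at $\hbar = 1$. For real $P \in \mathcal{W}_x$ we write $P \succeq 0$ if $P$ is non-negative in the Schrödinger representation on Schwartz space. By Williamson's normal form, $|y|^2 = \sum_i\mu_i\,\bar a_i\#a_i + \mathrm{const}$ with annihilation operators $a_i$ and $\mu_i > 0$. Let $\Omega_x$ be the corresponding vacuum functional. The Hermite functions span a dense subspace of Schwartz space. Hence
\begin{equation}
\label{eq:fock}
P \succeq 0 \iff \Omega_x(\bar b\#P\#b) \ge 0 \text{ for all } b \in \mathcal{W}_x .
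\end{equation}
Let $\mathfrak{m}_x^k$ be the space of functions vanishing to order $k$ at $x$, with $\mathfrak{m}_x^k = C^\infty(M)$ for $k \le 0$.

\begin{lemma}
\label{lem:vanish}
For each $k \ge 0$ there are $C$ and $l$ with $\norm{Q(f)\varphi} \le C\eps^k\norm{f}_l\sum_{j\le k}m_j(\varphi)$ for all $f \in \mathfrak{m}_x^k$ and all $\varphi$.
\end{lemma}
\begin{proof}
The case $k=0$ is clear. For $k \ge 1$, Hadamard's lemma applied to $\tilde f$ gives $f = \sum_if_i\,(\iota_i - x_i)$ with $f_i \in \mathfrak{m}_x^{k-1}$, with norms bounded by those of $f$. Then
\[
Qf = \sum_i\Big(\eps\,Q(f_i)Y_i - \sum_{1\le s<k}\hbar^sQ(C_s(f_i,\iota_i))\Big) + O(\hbar^k).
\]
By naturality $C_s(f_i,\iota_i) \in \mathfrak{m}_x^{k-1-s}$. The claim follows by induction.
\end{proof}

We identify the tangent spaces at points near $x$ by a smooth orthonormal frame. For $b \in \mathcal{W}_x$, fix an expression of $b$ as a $\#$-polynomial in linear functions $\ell$. Let $\hat b \in \A(\hbar)$ be the same polynomial in the elements $Q(\ell^\eps)$, which are linear combinations of the $Y_i$.

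\begin{lemma}[The tangent representation]
\label{lem:tangent}
Let $(x_j,\hbar_j) \to (x,0)$, and form $Y$, $P^\eps$ and $\hat b$ at $x_j$.
\begin{enumerate}
\item Let $\varphi_j$ be vectors on which each $m_k$ is bounded. If $P \succeq 0$, then $\liminf\SP{\varphi_j,Q(P^\eps)\varphi_j} \ge 0$.
\item For $P, b \in \mathcal{W}_x$ we have $\nu_{x_j}(\hat b^*Q(P^\eps)\hat b) \to \Omega_x(\bar b\#P\#b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to take limits along an arbitrary free ultrafilter. Consider all sequences $\varphi = (\varphi_j)$, in the universal representations, on which each $m_k$ is bounded. Give them the form $\lim\SP{\varphi_j,\varphi_j'}$, and let $\mathcal{D}$ be the quotient by its null space. The $Y_i$ act on $\mathcal{D}$ as symmetric operators.

Let $P$ be homogeneous of degree $k$, let $\ell$ be linear, and put $v = v_{x_j}$. Then $C_s(P(v),\ell(v)) \in \mathfrak{m}_{x_j}^{k-s}$. Modulo $\mathfrak{m}_{x_j}^k$, the term $s=1$ may be computed with the constant tensor $\pi_{x_j}$. So \eqref{eq:product} and Lemma~\ref{lem:vanish} give
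\[
Q(P^\eps)Q(\ell^\eps)\varphi_j = Q((P\#\ell)^\eps)\varphi_j + o(1).
\]
By induction, $\hat b\varphi_j = Q(b^\eps)\varphi_j + o(1)$ for all $b$. Thus $\Pi(b)\varphi = (\hat b\varphi_j)$ is a well-defined $^*$-representation of $\mathcal{W}_x$ on $\mathcal{D}$. The components of $\iota - x_j$ normal to $T_{x_j}M$ lie in $\mathfrak{m}_{x_j}^2$, so the corresponding components of $Y$ act as zero. Hence $H$ acts as $\Pi(|y|^2)$.

By \eqref{eq:rec} and induction on $k$, the operators $(1+H)^{-1}$ preserve our sequences. So $\Pi(1+|y|^2)$ maps $\mathcal{D}$ onto $\mathcal{D}$, and it is essentially self-adjoint. By Nelson's theorem \cite[Thm.~5]{Nelson}, a representation of a Lie algebra by skew-symmetric operators with essentially self-adjoint Laplacian integrates to a unitary representation of the simply connected group. Thus $\mathcal{D}$ consists of smooth vectors for a representation of the Heisenberg group. By the Stone-von Neumann theorem this is a multiple of the Schrödinger representation, which proves the first part.

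By Theorem~\ref{thm:auto} and Lemma~\ref{lem:moments}, $\psi = (\psi_{x_j})$ belongs to $\mathcal{D}$. It is an eigenvector of $\Pi(|y|^2)$, and its eigenvalue is a lower bound for this operator. Since $\Pi(a_i)$ lowers eigenvalues by $\mu_i$, we have $\Pi(a_i)\psi = 0$. Hence $\psi$ defines the functional $\Omega_x$, which proves the second part.
\end{proof}

Let $S = \sum\hbar^kS_k$ be a formal equivalence with $S_k$ of order at most $2k$. Its \emph{principal part} at $x$ is the functional
\[
L_x(P) = \lim_{\hbar\to0}S^{(N)}(P^\eps)(x), \qquad N > \deg P,
\]
on $\mathcal{W}_x$. It equals $S_k(P(v_x))(x)$ if $P$ is homogeneous of degree $2k$, and it vanishes on odd polynomials.

\begin{theorem}[Realization of formal equivalences]
\label{thm:lift}
Let $S$ be as above, and let $Q$ be any quantization with star product $\star$.
\begin{enumerate}
\item If $L_x(P) > 0$ for all $x$ and all non-zero $P \succeq 0$, then $S$ is realized.
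\item If $\delta_x\circ S$ is the asymptotic expansion of $\omega_\hbar\circ Q_\hbar$ for some states $\omega_\hbar$, then $L_x(P) \ge 0$ for all $P \succeq 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part fix $N$ and $x$, and restrict all functionals to real polynomials of degree less than $N$. By \eqref{eq:fock} and duality, $L_x$ lies in the interior of the cone generated by the functionals $\Omega_x(\bar b\#\cdot\#b)$ with $\Omega_x(\bar b\#b) = 1$. Hence it lies in the interior of the cone generated by finitely many of them, given by $b_1,\ldots,b_s$. This property is stable under small perturbations of $L_x$ and of the generators. By Lemma~\ref{lem:tangent}, for $(x',\hbar)$ near $(x,0)$ there are therefore $t_i \ge 0$ such that
\[
\omega^N_{x'} = \sum_it_i\,\nu_{x'}(\hat b_i^*\cdot\hat b_i) \qquad\text{satisfies}\qquad \omega^N_{x'}(QP^\eps) = S^{(N)}(P^\eps)(x')
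\]
for $\deg P < N$. Taking $P=1$ shows that $\omega^N_{x'}$ is a state and that the $t_i$ are bounded. Covering $M$ by finitely many such neighborhoods, we obtain a localized family. For $f \in \mathfrak{m}^N_{x'}$ we have $S^{(N)}f(x') = 0$, and $\omega^N_{x'}(Qf) = O(\eps^N)$ by Lemma~\ref{lem:vanish}. Splitting off the Taylor polynomial of a general $f$, we see that Proposition~\ref{prop:glue} applies.

For the second part, naturality gives $(X-x)_w \simeq Q(\sum_s\hbar^sf_s)$ with $f_s \in \mathfrak{m}_x^{|w|-2s}$. Since $S_kf_s(x) = 0$ unless $2k + 2s \ge |w|$, we have $\omega_\hbar((X-x)_w) = O(\eps^{|w|})$. Moreover, $L_x(P) = \lim\omega_\hbar(QP^\eps)$. Now apply the first part of Lemma~\ref{lem:tangent}.
\end{proof}

\begin{corollary}[The heat operator]
Let $g$ be a Riemannian metric on $M$. If the Hermitian form $g^{-1} + \I\pi$ is positive definite everywhere, then $\E^{\hbar\Delta_g/4}$ is realized. If $\E^{\hbar\Delta_g/4}$ is realized, then $g^{-1} + \I\pi$ is positive semidefinite.
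\end{corollary}
\begin{proof}
Here $L_x$ is integration against the normalized Gauß function $\E^{-g_x(y,y)}$, and $L_x(\bar\ell\#\ell) = \frac12(g^{-1} + \I\pi)(\bar\ell,\ell)$ for linear $\ell$. This gives the necessary condition. In the definite case, Williamson's normal form shows that $L_x$ is a product of oscillator Gibbs states at positive temperatures. So it is a mixture of all the states of a Hermite basis, with positive weights. If $P \succeq 0$ and $L_x(P) = 0$, all diagonal matrix elements of $P$ vanish, and $P = 0$ by the Cauchy-Schwarz inequality.
\end{proof}

The same inequality on the metric governs the first order of positive quantization maps in \cite{IKP}. Theorem~\ref{thm:lift} leaves the boundary case open. The compatible metrics, treated for Rieffel's deformation in \cite{KNW}, belong to it.

\begin{remark}[Formal positivity is weaker]
Consider the Weyl-Moyal product on the two-torus, and let $P = (\bar a\#a - 1)\#(\bar a\#a - 2)$, cf.\ \cite{Woronowicz}. Then $P \succeq 0$. But $P$ is not a sum of squares $\bar b\#b$, since each $b$ would have degree at most two and annihilate the first two excited Hermite functions, forcing $b = 0$. The cone of sums of squares is closed in the finest locally convex topology \cite[Cor.~11.6.4]{Schmuedgen}. So there is a normalized functional $L$, non-negative on squares, with $L(P) < 0$. Taking its even part and mixing in a little of a Gibbs state, we may assume that $L$ is even and $L(\bar b\#b) > 0$ for $b \ne 0$.

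Define $Sf(x)$ by applying $L$ to the Taylor series of $y \mapsto f(x + \sqrt\hbar\,y)$. Then $S(\bar f\star f)(x)$ is zero or has a positive leading coefficient, so $\delta_x\circ S$ is a formal positive deformation of $\delta_x$. By Theorem~\ref{thm:lift} it is not the expansion of states, in any quantization.
\end{remark}

\section{Continuous Fields of States}
\label{sec:fields}

We return to a general compact Poisson manifold. Suppose that the $\A(\hbar)$ and $\A(0) = C(M)$ form a continuous field over $I\cup\{0\}$ in which each $\hbar \mapsto Q_\hbar f$, with $Q_0f = f$, is a continuous section. Suppose also that the field is separable, so that there are continuous self-adjoint sections $a_1, a_2, \ldots$ whose values are dense in the self-adjoint part of each fiber. A field of states $\sigma_\hbar$ is called continuous if $\sigma_\hbar(a(\hbar))$ is continuous for all continuous sections $a$, see \cite[Def.~1.3.1]{Landsman}. The following fact is known, cf.\ \cite{Blanchard}.

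\begin{lemma}
\label{lem:michael}
Every state of a fiber belongs to a continuous field of states.
\end{lemma}
\begin{proof}
The map $\sigma \mapsto (\sigma(a_j(\hbar)))_j$ identifies the state space of $\A(\hbar)$ with a compact convex subset of the Fréchet space $\R^{\mathbb{N}}$. Its support function at a finite sequence $(t_j)$ is the maximum of the spectrum of $\sum t_ja_j(\hbar)$, which is continuous in $\hbar$. Hence these sets depend lower semicontinuously on $\hbar$. Michael's theorem \cite{Michael} gives a continuous selection through any prescribed point. Every continuous self-adjoint section is locally a uniform limit of the $a_j$, so the selection is a continuous field of states.
\end{proof}

\begin{theorem}
Let $S$ be realized at a scale $\eps$ which is continuous in $\hbar$. Then the maps $S_\hbar$ can be chosen such that $\hbar \mapsto S_\hbar(a(\hbar)) \in C(M)$ is continuous on $I\cup\{0\}$ for every continuous section $a$, the map at $\hbar = 0$ being the identity. In particular, under the conditions of Theorem~\ref{thm:main}, every classical state $\mu$ belongs to a continuous field of states $\mu\circ S_\hbar$ with a complete asymptotic expansion in $\hbar$.
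\end{theorem}
\begin{proof}
Let $S'_\hbar$ be any realization. For each $i = (x_i,\hbar_i) \in M\times I$, choose by Lemma~\ref{lem:michael} a continuous field $\sigma^i$ through the state $\delta_{x_i}\circ S'_{\hbar_i}$. The unit ball of $\norm{\cdot}_{l_0+1}$ is totally bounded for $\norm{\cdot}_{l_0}$. So $i$ has a neighborhood on which
\[
|\sigma^i_\hbar(Q_\hbar f) - \sigma^i_{\hbar_i}(Q_{\hbar_i}f)| \le \E^{-2/\hbar_i}\norm{f}_{l_0+1}
\]
for all $f$, and on which $|x - x_i| + |\hbar - \hbar_i| + |\eps(\hbar) - \eps(\hbar_i)| < \E^{-2/\hbar_i}$. On it we have $\sigma^i_\hbar(Q_\hbar f) = S^{(N)}f(x) + O(\eps^N)$ for all $N$, with constants independent of $i$.

Take a locally finite partition of unity $\chi_i$ on $M\times I$ subordinate to these neighborhoods, and put
\[
S_\hbar(a)(x) = \sum_i\chi_i(x,\hbar)\,\sigma^i_\hbar(a).
\]
These maps realize $S$, and $S_\hbar(a(\hbar))$ is continuous for $\hbar \in I$. Since they are contractions, every smooth $f$ gives
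\[
\limsup_{\hbar\to0}\norm{S_\hbar(a(\hbar)) - a(0)}_0 \le 2\norm{a(0) - f}_0 .
\]
The right side can be made arbitrarily small, which proves continuity at $0$.
\end{proof}

\begin{remark}[Completely positive deformation]
The maps $\id\otimes S_\hbar$ are positive on all matrix algebras $M_k(\A(\hbar))$. Hence the same $S_\hbar$ deforms the states of $M_k(C(M))$ for every $k$. Thus Theorem~\ref{thm:main} identifies exactly those quantizations of compact Poisson manifolds for which the complete positivity of \cite{BW05} holds for actual states.
\end{remark}

\end{document}
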